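# The Computational Limits of Aligning Arbitrary Attributed Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graph alignment asks for the vertex correspondence between two similar graphs. Efficient algorithms are known for random graphs, and user attributes are known to help them. We determine the complexity of the problem when no random model is assumed. Suppose that the graphs have $n$ users and average degree $d$, and that attributes leave each user with at most $b$ candidates. Put $\Lambda=(n/d)(\log b)^2$. Guessing a set of seeds gives a nearly optimal alignment in time $2^{O(\Lambda)}n^{O(1)}$. We prove that, under the randomized Exponential Time Hypothesis, the exponent $\Lambda$ cannot be lowered to $\Lambda^{1-\gamma}$ for any $\gamma>0$. This holds even if the graphs agree on 99% of their edges and the goal is only to beat a random permutation by 1% of the edges. In particular, the quasi-polynomial algorithm of Arora, Frieze and Kaplan for dense graphs is essentially optimal, and noisy isomorphism of sparse graphs needs essentially exponential time.

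## I. Introduction

In the graph alignment problem, one is given two graphs that describe the same entities and must decide which vertex of the first is which vertex of the second. A standard example is the de-anonymization of a social network with the help of a public one [1]. If the graphs are exact copies, this is graph isomorphism, which can be solved in quasi-polynomial time [2]. In applications the copies always differ in some edges.

Most of the theory concerns correlated Erdős–Rényi graphs. For that model the information-theoretic limits are well understood [3], [4], and polynomial-time algorithms tolerate a constant fraction of differing edges [5], [6]. Zhang, Wang, Wang and Wang [7] added publicly known user attributes to the model and measured their statistical benefit. They closed by asking about efficient algorithms, and about more general models in which attributes and edges depend on each other.

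These two directions lead to one question: *how much computation does alignment need when the graph and its attributes are arbitrary, and how much of it can attributes save?*

We show that the answer is governed by the quantity
$$\Lambda=\frac nd(\log b)^2 .$$
Here $n$ is the number of users, $d$ is the average degree, and $b$ is the number of candidates per user that the attributes fail to exclude. Without attributes, $b=n$. Suppose that some correspondence consistent with the attributes preserves a $1-\varepsilon$ fraction of the edges. In simplified form, our results are as follows (see Theorem 1 and Corollary 1).

- In time $2^{O(\Lambda)}n^{O(1)}$, one can find a permutation that preserves a $1-2\varepsilon$ fraction of the edges.
- In time $2^{\Lambda^{1-\gamma}}n^{O(1)}$, one cannot find a permutation that preserves a $d/n+2\varepsilon$ fraction, unless the randomized Exponential Time Hypothesis fails. Here $d\le n/2$, both $d$ and $b$ exceed a constant, and $\Lambda\ge(\log n)^{1+\gamma}$.

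A random permutation already preserves a fraction of about $d/n$. The exponent has a simple meaning: the algorithm guesses about $(n/d)\log b$ seeds, and each guess costs $\log b$ bits. Three special cases are discussed in Section IV.

- For **dense graphs** without attributes, the complexity is $n^{(\log n)^{1\pm o(1)}}$. Hence dense quadratic assignment has no polynomial-time additive approximation scheme.
- For **sparse graphs**, the complexity is essentially exponential, even if attributes leave only constantly many candidates per user.
- For **seeded alignment**, about $(n/d)\log b$ seeds give a polynomial-time algorithm, and substantially fewer do not.

Our contributions are the following.

1. ***Computational limits.*** We prove a converse that matches seed guessing across densities and amounts of attribute information. For sparse graphs we also give a deterministic reduction, which proves NP-hardness.
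2. ***Independent noise.*** For general base graphs in the subsampling model of [7], we show that exact alignment can be statistically possible and yet as hard as learning parity with noise.
3. ***Proof techniques.*** We encode each linear equation by applying a random lookup table to the value of its linear form. We then test an arbitrary permutation on one random user from each attribute class. Together these steps reduce all $n!$ permutations to a family small enough for a union bound.

### A. Related work

For random graphs, efficient algorithms have been developed without side information [5], [6], [8], with seeds [9], and with attributes [10]. Evidence of hardness at low correlation comes from low-degree polynomials [11].

For arbitrary dense graphs, Arora, Frieze and Kaplan [12] approximate quadratic assignment within $\varepsilon n^2$ in time $n^{O(\log n/\varepsilon^2)}$. Arvind, Köbler, Kuhnert and Vasudev [13] apply this to approximate isomorphism. To our knowledge, no superpolynomial lower bound was known for this additive problem. Our achievability result adapts the method of [12], and the main new result is the converse.

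O'Donnell, Wright, Wu and Zhou [14] show, under Feige's random 3XOR hypothesis, that an edge overlap of $1-\varepsilon$ is hard to tell from one of $1-\varepsilon_0$, for a small constant $\varepsilon_0$. Makarychev, Manokaran and Sviridenko [15] prove strong inapproximability of quadratic assignment. They also derive a gap of $1-\varepsilon$ versus $\varepsilon$ for approximate isomorphism from the Unique Games Conjecture.

Several ingredients of our proofs come from earlier work. Encoding linear equations by shifts of vertex classes goes back to Cai, Fürer and Immerman [16] and is used in [14]. Random edges are used to hold vertex classes in place in [15]. Grouping variables is the birthday repetition of Aaronson, Impagliazzo and Moshkovitz [17]. Tradeoffs between density and running time for constraint satisfaction appear in [18].

## II. Model

***Users and attributes.*** An attributed graph has user vertices $[n]$ and $m$ attribute vertices. An edge joins two users, or a user and an attribute. We are given two such graphs $G_1$ and $G_2$ with the same attribute vertices. No distribution is assumed, so attributes and user-user edges may depend on each other in any way. We write $e$ for the number of user-user edges of $G_1$. Its average degree is $2e/n$.

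***Candidate lists.*** The attributes give each user $i$ of $G_1$ a list $C(i)$ of at most $b$ users of $G_2$, where $2\le b\le n$. A permutation $\pi$ is *admissible* if $\pi(i)\in C(i)$ for every $i$. Our algorithm accepts any lists, such as those obtained by comparing noisy attributes. In Theorems 2 and 3 the attributes are noiseless, and $C(i)$ is the set of users with exactly the attributes of $i$.

***Overlap.*** Let $\mathrm{ov}(\pi)$ be the number of user-user edges $\{i,j\}$ of $G_1$ such that $\{\pi(i),\pi(j)\}$ is an edge of $G_2$. With noiseless attributes, the MAP estimator of [7] maximizes $\mathrm{ov}$ over admissible permutations.

***Hypotheses and notation.*** The randomized Exponential Time Hypothesis (ETH) implies, by the sparsification lemma [19], that no randomized algorithm decides satisfiability of 3-CNF formulas with $S$ clauses in time $2^{o(S)}$. We write $\log$ for the logarithm to base 2, and "w.h.p." for "with probability $1-o(1)$".

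## III. Main results

Throughout, $\Lambda=(n/d)(\log b)^2$.

**Theorem 1 (Achievability).** *Fix $\varepsilon>0$. Let $G_1$ have average degree $d$, and let $\pi^*$ be any admissible permutation. A randomized algorithm that is not given $\pi^*$ finds, in time $2^{O(\Lambda)}n^{O(1)}$ and with probability at least $2/3$, a permutation $\hat\pi$ with*
$$\mathrm{ov}(\hat\pi)\ge\mathrm{ov}(\pi^*)-\varepsilon e .$$

**Theorem 2 (General converse).** *For all $\varepsilon,\gamma\in(0,1)$ there are a constant $C$ and a randomized algorithm with the following property. The input is a 3-CNF formula $\Phi$ with $S$ clauses and integers $n,d,b$ such that*
$$C\le d\le n/2,\qquad C\le b\le n,\qquad C\le S\le\Lambda^{1-\gamma}.$$
*In time $n^{O(1)}$, the algorithm outputs two attributed graphs with $n$ users, $\lceil\log n\rceil$ attributes, and candidate lists of size at most $b$. The graphs have the same number $e$ of user-user edges. With probability at least $0.9$, we have $|2e/n-d|\le\varepsilon d$, and:*

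1. *if $\Phi$ is satisfiable, some admissible permutation has $\mathrm{ov}(\pi)\ge(1-\varepsilon)e$;*
2. *if $\Phi$ is unsatisfiable, every permutation, admissible or not, has $\mathrm{ov}(\pi)\le(d/n+\varepsilon)e$.*

**Theorem 3 (Deterministic converse in the sparse regime).** *For every $\varepsilon\in(0,1/2)$ it is NP-hard to distinguish the following cases, for two attributed graphs with $n$ users and $e$ user-user edges each:*

1. *some admissible permutation has $\mathrm{ov}(\pi)\ge(1-\varepsilon)e$;*
2. *every permutation has $\mathrm{ov}(\pi)\le\varepsilon e$.*

*The reduction from 3-SAT is deterministic. It has $n\le S^{1+o(1)}$, $b=O(1)$, and user-user degrees $O(\sqrt{\log n})$.*

Both converses remain true if the attributes are deleted. To compare Theorems 1 and 2, call $(d(n),b(n))$ a *regular regime* if both functions are integer-valued and computable in time $n^{O(1)}$, and $\Lambda(n+1)\le2\Lambda(n)$ for all large $n$.

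**Corollary 1 (Optimality of seed guessing).** *Assume the randomized ETH. For all $\varepsilon,\gamma\in(0,1)$ there is $C$ such that the following holds in every regular regime with*
$$C\le d\le n/2,\qquad C\le b\le n,\qquad \Lambda\ge(\log n)^{1+\gamma}.$$
*Consider graph pairs of average degree $(1\pm\varepsilon)d$ that have an admissible $\pi^*$ with $\mathrm{ov}(\pi^*)\ge(1-\varepsilon)e$. No randomized algorithm with running time $2^{\Lambda^{1-\gamma}}n^{O(1)}$ finds, for every such pair and with probability $2/3$, a permutation of overlap at least $(d/n+2\varepsilon)e$. This remains true if the algorithm may ask for $\pi^*(i)$ at $\Lambda^{1-\gamma}/\log b$ users of its choice.*

The proof is in Appendix B. In the results above, the differences between the two graphs are not independent noise. Our last result concerns the subsampling model of [7] with a general base graph. Each edge of the base graph is kept independently with probability $s$ in each of two copies, and the users of the second copy are relabeled at random. *Exact alignment* means recovering the relabeling.

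In *learning parity with noise* (LPN), one must recover $\sigma\in\mathbb F_2^N$ from polynomially many pairs $(a_i,\,a_i\cdot\sigma+\xi_i)$. The vectors $a_i$ are uniform, and the bits $\xi_i$ are independent Bernoulli$(\eta)$.

**Theorem 4 (Independent noise).** *For every $s\in(0,1)$ there are $\eta\in(0,1/2)$ and an efficiently samplable distribution of attributed base graphs with two properties. Exact alignment is achievable w.h.p., and any polynomial-time algorithm that achieves it w.h.p. solves LPN with noise rate $\eta$ w.h.p.*

The proof is in Appendix C.

## IV. Comparison

### A. Dense graphs

Take $d=\lfloor n/2\rfloor$ and $b=n$. Under $\pi$, the graphs disagree on $2(e-\mathrm{ov}(\pi))$ pairs of users. So, under the randomized ETH, time $n^{(\log n)^{1-\gamma}}$ does not suffice to distinguish the following cases:

- the graphs can be made to agree on a $1-\varepsilon$ fraction of all pairs;
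- no permutation makes them agree on more than a $1/2+\varepsilon$ fraction.

Two independent random graphs of density $1/2$ fall in the second case w.h.p. Thus the $n^{O(\log n)}$ running time in [12], [13] is essentially optimal, even for this very weak approximation.

**Remark 1.** With attributes, the dense problem is solvable in polynomial time when $\log b=O(\sqrt{\log n})$. It is not when $\log b\ge(\log n)^{1/2+\gamma}$.

### B. Sparse graphs

Theorem 3 replaces the average-case hypothesis of [14] by $\mathrm P\ne\mathrm{NP}$ and widens the gap to $1-\varepsilon$ versus $\varepsilon$. It does not use unique games, unlike the corresponding result in [15]. Since $n\le S^{1+o(1)}$, it also gives a lower bound of $2^{n^{1-o(1)}}$ under the ETH.

**Remark 2.** Unique games with this gap and a fixed alphabet can be solved in time $\exp(n^{\varepsilon^{\Omega(1)}})$ [20]. So a reduction from unique games that does not shrink the instance cannot give such a lower bound.

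### C. Seeded and Erdős–Rényi graph pairs

The proof of Theorem 1 gives a polynomial-time algorithm once $O((n/d)\log b)$ random seeds are known. Corollary 1 shows that this number cannot be reduced by a factor $\Lambda^\gamma$. At polylogarithmic degree, arbitrary graphs therefore need $n^{1-o(1)}$ seeds.

For Erdős–Rényi pairs of such degree above the exact recovery threshold, $n^{\delta}$ seeds suffice at any constant correlation, for every $\delta>0$ [9]. No seeds are needed when the correlation is a large enough constant [5].

## V. Proof of the general converse

We turn the formula into a system of linear equations, group its variables to reach the required density, and encode the result as two graphs. We state one lemma for each step, prove Theorem 2, and then prove the lemmas.

***Linear games.*** A *linear game* $\Gamma$ over a prime field $\mathbb F_q$ consists of a set $\mathcal A$ of variables, a finite vector space $Z$ of labels, and a simple graph $\mathcal P$ on $\mathcal A$. Each edge $P=(a,a')$ has a fixed orientation and carries a constraint
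$$\ell_P(\sigma_a,\sigma_{a'})=c_P,$$
where $\ell_P:Z\times Z\to\mathbb F_q$ is a nonzero linear form. The value $\mathrm{val}(\Gamma)$ is the largest fraction of constraints satisfied by an assignment $\sigma\in Z^{\mathcal A}$.

**Lemma 1 (Hard linear games).** *For every $\delta>0$ there are constants $q,r,D$ and a deterministic polynomial-time reduction from 3-CNF formulas with $S$ clauses to linear games with the following properties. The label space is $\mathbb F_q^r$, there are at most $S^{1+o(1)}$ variables, and all degrees lie in $[1,D]$. The value is at least $1-\delta$ if the formula is satisfiable, and at most $\delta$ otherwise.*

**Lemma 2 (Grouping).** *Fix $D$ and $\varepsilon\in(0,1)$. Let $\Gamma$ have $N\to\infty$ variables, $T$ constraints, label space $Z_0$, and degrees in $[1,D]$. Let $M,k$ be positive integers with*
$$\lambda:=2k^2T/N^2\le4/\varepsilon,\qquad Mk/N=\omega(\log N).$$
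*One can efficiently sample a linear game $\Gamma'$ with $M$ variables, label space $Z_0^k$ and constraint graph $\mathcal P$ such that, w.h.p.,*
$$|\mathcal P|\ge(1-o(1))\frac{M^2}{2}\cdot\frac{\lambda}{\lambda+2},\tag{1}$$
$$\mathrm{val}(\Gamma')\le\frac{36}{\varepsilon}\mathrm{val}(\Gamma),\qquad 1-\mathrm{val}(\Gamma')\le\frac{36}{\varepsilon}\bigl(1-\mathrm{val}(\Gamma)\bigr).\tag{2}$$

***Encoding a game as two graphs.*** A *cell* is an element of $\mathcal P\times\mathbb F_q$, and a *table* is a function $h$ from cells to $\{0,1\}$. Both graphs have user set $\mathcal A\times Z$. We call $\{a\}\times Z$ the *fiber* of $a$. The attributes of $(a,z)$ spell out $a$ in binary, so the candidate lists are the fibers.

For users $v=(a,z)$ and $v'=(a',z')$ with $P=(a,a')\in\mathcal P$, define the cells
$$s_1(v,v')=\bigl(P,\ \ell_P(z,z')\bigr),\qquad s_2(v,v')=\bigl(P,\ \ell_P(z,z')-c_P\bigr).$$
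Extend both functions symmetrically. Join $v$ and $v'$ in $G_j$ if $h(s_j(v,v'))=1$. There are no other user-user edges. We may also add isolated users, each with its own attribute vector.

***Probes.*** Fix an integer $L\ge3$. A *probe* consists of a set $\mathcal A'\subseteq\mathcal A$ and, for each $a\in\mathcal A'$, a label $z_a\in Z$ and a user $v_a\in\mathcal A\times Z$. We require that, for each fiber, at most $L$ indices $a$ have $v_a$ in that fiber. The *score* of the probe is
$$\sum_{(a,a')}h\bigl(s_1((a,z_a),(a',z_{a'}))\bigr)\,h\bigl(s_2(v_a,v_{a'})\bigr).\tag{3}$$
The sum is over the edges of $\mathcal P$ inside $\mathcal A'$ for which $s_2(v_a,v_{a'})$ is defined.

A term of (3) is *free* if its two cells differ. If they coincide, then $v_a$ and $v_{a'}$ lie in the fibers of $a$ and $a'$ in some order. We call the term *fixed* if $v_a$ lies in the fiber of $a$, and *swapped* otherwise. This classification does not depend on $h$.

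**Lemma 3 (Encoding).** *For every linear game and every table, the following hold.*

- *(a) Each cell with $h=1$ contributes exactly $|Z|^2/q$ edges to each graph.*
- *(b) For any assignment $\sigma$, the admissible permutation $(a,z)\mapsto(a,z+\sigma_a)$ preserves all edges over constraints that $\sigma$ satisfies.*
- *(c) Every probe has at most $\mathrm{val}(\Gamma)|\mathcal P|$ fixed terms and at most $|\mathcal A|/2$ swapped terms.*
- *(d) If all probes have score at most $Y$, then every permutation has $\mathrm{ov}(\pi)\le|Z|^2Y/(1-2/L)$.*

**Proof of Theorem 2.** It suffices to take $\varepsilon\le1/10$ and prove the theorem with $10\varepsilon$ in place of $\varepsilon$. Asymptotic notation refers to $S\to\infty$, which forces $\Lambda,n\to\infty$, and is uniform in the other inputs. Put $p=d/n$.

***Step 1: Parameters.*** Apply Lemma 1 with $\delta=\varepsilon^2/36$. Taking disjoint copies does not change the value of a game. So we may assume that the number $N$ of variables lies between $\frac12\Lambda^{1-\gamma/2}$ and $\Lambda^{1-\gamma/2}$. The number $T$ of constraints is at least $N/2$. Define
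$$k_1=\Bigl\lfloor\frac{\log\min(b,d)}{4r\log q}\Bigr\rfloor,\qquad k_2=\min\Bigl\{k:\frac{2k^2T}{N^2}\ge\frac1\varepsilon\Bigr\},\qquad k=\min(k_1,k_2).$$
If $C$ is large, then $k_1\ge1$. Since $k_2\ge2$, we have $\lambda=2k^2T/N^2\le4/\varepsilon$. We claim that
$$p/\lambda\le\varepsilon,\qquad\text{and}\qquad p/\lambda\le n^{-\gamma/5}\ \text{ if }d\le\sqrt n.\tag{4}$$
If $k=k_2$, both claims follow from $\lambda\ge1/\varepsilon$. If $k=k_1$, then
$$p/\lambda\le pN/k_1^2\le\Lambda^{-\gamma/2}(\log b)^2/k_1^2 .$$
For $d>\sqrt n$ we have $k_1=\Omega(\log b)$, so this is $o(1)$. For $d\le\sqrt n$ we have $\Lambda\ge\sqrt n$, so it is at most $n^{-\gamma/4}(\log n)^2$. This proves (4).

Let $Z=\mathbb F_q^{rk}$, so that $|Z|\le\min(b,d)^{1/4}$, and let $M=\lfloor n/|Z|\rfloor$. Then
$$\frac{Mk}{N}\ge\frac{n}{2d^{1/4}(n/d)^{1-\gamma/2}(\log n)^2}\ge n^{\gamma/3}.$$
Lemma 2 therefore applies, and we condition on its conclusions. The resulting game $\Gamma'$ has value at least $1-\varepsilon$ if $\Phi$ is satisfiable, and at most $\varepsilon$ otherwise.

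***Step 2: The graphs.*** Put $\nu=pM^2/2$ and $p_0=\nu/|\mathcal P|$. By (1), $p_0\le(1+o(1))(p+2p/\lambda)$. With (4), this gives
$$p_0\le p+3\varepsilon<1,\qquad\text{and}\qquad p_0\le4n^{-\gamma/5}\ \text{ if }d\le\sqrt n.\tag{5}$$
Also,
$$\nu/M=pM/2\ge d^{3/4}/3.\tag{6}$$

Choose the entries of $h$ independently from Bernoulli$(p_0)$. Encode $\Gamma'$ with this table, and add isolated users to reach $n$. The number of ones in $h$ is binomial with mean $q\nu\to\infty$. By Lemma 3(a), w.h.p.,
$$e=(1+o(1))|Z|^2\nu=(1+o(1))\,dn/2.\tag{7}$$

***Step 3: Satisfiable formulas.*** Fix an assignment that violates at most $\varepsilon|\mathcal P|$ constraints. W.h.p., at most $2\varepsilon q\nu$ ones of $h$ lie over these constraints. By Lemma 3(a), (b) and (7), the corresponding permutation loses at most $3\varepsilon e$ edges.

***Step 4: Unsatisfiable formulas.*** Take $L=\lceil2/\varepsilon\rceil$. We bound the three kinds of terms in (3), for all probes at once.

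*Swapped terms.* By Lemma 3(c) and (6), these contribute at most $M/2\le\varepsilon\nu$ when $C$ is large.

*Fixed terms.* A probe has at most $\varepsilon|\mathcal P|$ of these, and they use distinct cells. Their sum is binomial with mean at most $\varepsilon\nu$. It exceeds $2\varepsilon\nu$ with probability at most $\exp(-\varepsilon\nu/3)$.

The cells involved depend only on the pairs $(z_a,v_a)$ for which $v_a$ lies in the fiber of $a$. There are at most $(|Z|^2+1)^M\le d^M$ choices for these data. By (6), $\varepsilon\nu/3\ge2M\ln d$ when $C$ is large. So w.h.p. the fixed terms of every probe sum to at most $2\varepsilon\nu$.

*Free terms.* Let $F$ be their sum. Each is Bernoulli$(p_0^2)$, so $\mathsf EF\le p_0\nu$. A cell occurs at most once as a first factor and at most $L^2$ times as a second factor. Hence each term shares a cell with at most $2L^2$ others.

We can therefore split the terms into $\kappa=2L^2+1$ classes, each consisting of independent terms. As in [21], Hölder's inequality gives, for $t>0$,
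$$\mathsf E\exp(tF/\kappa)\le\exp\bigl(p_0\nu(\exp(t)-1)/\kappa\bigr).$$
Take $t=\ln(1+\varepsilon/p_0)$, and use $(1+x)\ln(1+x)-x\ge\frac x2\ln(1+x)$ for $x\ge0$. We obtain
$$\mathsf P\bigl(F\ge(p_0+\varepsilon)\nu\bigr)\le\exp\Bigl(-\frac{\varepsilon\nu}{2\kappa}\ln\Bigl(1+\frac{\varepsilon}{p_0}\Bigr)\Bigr)\le n^{-3M}.\tag{8}$$
For $d>\sqrt n$, the last inequality follows from (6) alone. For $d\le\sqrt n$, (5) shows that the logarithm is at least $(\gamma/6)\ln n$, and the inequality follows from (6) when $C$ is large. There are at most $(1+n|Z|)^M\le n^{2M}$ probes, so the union bound applies.

Thus w.h.p. every probe has score at most $(p_0+4\varepsilon)\nu\le(p+7\varepsilon)\nu$. By Lemma 3(d) and (7), every permutation satisfies
$$\mathrm{ov}(\pi)\le(1+o(1))\frac{p+7\varepsilon}{1-\varepsilon}\,e\le(p+10\varepsilon)e.\qquad\blacksquare$$

Lemma 1 is proved in Appendix A. We now prove the other two lemmas.

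**Proof of Lemma 2.** Each new variable $a\in[M]$ has $k$ *slots*. Fill every slot with an independent uniform variable of $\Gamma$. A label of $a$ consists of one label for each slot.

For distinct $a,a'$, let $W$ count the pairs formed by a slot of $a$ and a slot of $a'$ that hold adjacent variables. If $W>0$, choose one such pair and place its constraint on $\{a,a'\}$. This defines $\Gamma'$.

We have $\mathsf EW=\lambda$. Since $k^2/N\le\lambda\le4/\varepsilon$, we also have $k=O(\sqrt N)$. Separating pairs by the number of slots they share gives
$$\mathsf EW^2\le\lambda+2\lambda kD/N+\lambda^2\le2\lambda+\lambda^2 .$$
Hence $\varphi:=\mathsf P(W>0)\ge\lambda/(\lambda+2)$.

Given the slots of $a$, any other new variable is adjacent to $a$ with probability at most $k^2D/N\le D\lambda=O(\varphi)$. Therefore
$$\mathsf{Var}\,|\mathcal P|=O(\varphi M^2+\varphi^2M^3).$$
Put $w=Mk/N$. Both $M$ and $\lambda M^2=2w^2T$ tend to infinity, so Chebyshev's inequality gives (1).

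By the Chernoff bound, w.h.p. each old variable fills at most $2w$ slots. Consider any assignment for $\Gamma'$. Give each old variable, independently, the label found in a uniformly chosen slot that holds it, or an arbitrary label if there is no such slot. This satisfies at most $\mathrm{val}(\Gamma)T$ constraints. Taking expectations, the number of slot pairs that hold adjacent variables with satisfying labels is at most
$$(2w)^2\,\mathrm{val}(\Gamma)\,T=2\lambda M^2\,\mathrm{val}(\Gamma).$$
Each satisfied constraint of $\Gamma'$ gives a different such pair. By (1), $|\mathcal P|\ge M^2\lambda/(3(\lambda+2))$. Since $\lambda+2\le6/\varepsilon$, the first inequality in (2) follows.

For the second, copy an optimal assignment of $\Gamma$ into all slots. Each violated constraint of $\Gamma$ then accounts for at most $(2w)^2$ violated constraints of $\Gamma'$, and the same computation applies. $\blacksquare$

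**Proof of Lemma 3.** Part (a) holds because a nonzero linear form takes all values equally often. For (b), if $\sigma$ satisfies $P$, then
$$\ell_P(z+\sigma_a,z'+\sigma_{a'})-c_P=\ell_P(z,z').$$

For (c), put $\sigma_a=\tilde z_a-z_a$ whenever $v_a=(a,\tilde z_a)$, and $\sigma_a=0$ otherwise. In a fixed term, equality of the two cells says exactly that $\sigma$ satisfies $P$. In a swapped term, $a'$ is determined by $v_a$, so the swapped terms form a matching on $\mathcal A$.

For (d), fix $\pi$. Choose the labels $z_a$ independently and uniformly, and set $v_a=\pi(a,z_a)$. Discard $a$ if $v_a$ is an added isolated user, or if $v_a$ lies in a fiber that receives more than $L$ of these users. The result is a probe.

Consider an edge $\{(a,z),(a',z')\}$ preserved by $\pi$. Both endpoints are chosen with probability $|Z|^{-2}$, and we condition on this event. Their images lie in different fibers. Exactly $|Z|$ users map into each of these fibers, so the expected number of other chosen users that do so is at most 1.

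By Markov's inequality, each of $a$ and $a'$ is discarded with probability at most $1/L$. If neither is discarded, the edge contributes 1 to (3). The expected score is therefore at least $(1-2/L)\,\mathrm{ov}(\pi)/|Z|^2$. $\blacksquare$

## VI. Proof of the converse in the sparse regime

To remove the randomness, we assemble the table from pieces that are small enough to find by exhaustive search.

**Proof of Theorem 3.** We may assume that $1/\varepsilon$ is an integer, and we prove the theorem with $24\varepsilon$ in place of $\varepsilon$. Apply Lemma 1 with $\delta=\varepsilon$ to obtain a game with $N$ variables, $T$ constraints and label space $Z$.

Replace each variable $x$ by $w$ copies $(x,i)$. Place each constraint $(x,y)$ on all $w^2$ pairs of copies. This does not change the value, as one sees by choosing a random copy of each variable. A table for the new game consists of one *block*
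$$h_{xy}:[w]\times[w]\times\mathbb F_q\to\{0,1\}$$
for each original constraint. Put $L=4$, $\theta=\varepsilon^2/D$ and $\tau=\varepsilon^2\theta^2$.

***Step 1: Choosing the blocks.*** A *pattern* is an expression in two blocks $g,g'$ of the form
$$\sum_{i\in I}\sum_{j\in J}g(i,j,\zeta_i+\zeta'_j)\;g'\bigl(f(i),f'(j),\xi_i+\xi'_j\bigr),\tag{9}$$
or the same expression with the first two arguments of $g'$ exchanged. Here $I,J\subseteq[w]$, the maps $f,f'$ into $[w]$ are at most $L$-to-one, and $\zeta_i,\zeta'_j,\xi_i,\xi'_j\in\mathbb F_q$. There are $2^{O(w\log w)}$ patterns.

Let $\mu$ be the law of a block with independent Bernoulli$(\varepsilon)$ entries. Call a block $g$ *good* if both of the following hold:

- its fraction of ones lies in $[\varepsilon/2,2\varepsilon]$;
- every pattern, evaluated with $g'=g$, is at most its mean under $g\sim\mu$ plus $\tau w^2$.

Call two blocks *compatible* if every pattern, evaluated on them in either order, is at most $\varepsilon^2|I||J|+\tau w^2$.

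Changing one entry of a block changes (9) by at most $L^2+1$. We apply McDiarmid's inequality and a union bound over patterns. For large $w$, a random block fails to be good with probability at most $\beta=2^{-cw^2}$, where $c>0$ is a constant. Two independent random blocks are likewise incompatible with probability at most $\beta$.

Discard the blocks that are not good. Also discard those that are incompatible with a set of measure greater than $\sqrt\beta$. By Markov's inequality, we have discarded measure at most $2\sqrt\beta$.

Now pick blocks greedily, each time discarding all blocks incompatible with the one picked. If $(T+2)\sqrt\beta<1$, this yields $T$ good, pairwise compatible blocks. So we can take $w=O(\sqrt{\log T})$, with $w\ge1/\varepsilon$. The whole search takes time $2^{O(w^2)}=T^{O(1)}$.

Use these blocks as the $h_{xy}$. The graphs have $n=Nw|Z|\le S^{1+o(1)}$ users, lists of size $|Z|=O(1)$, and user-user degrees at most $Dw|Z|$. By Lemma 3(a),
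$$e\ge\varepsilon w^2T|Z|^2/2.\tag{10}$$

***Step 2: Satisfiable formulas.*** Give all copies of a variable its label from an optimal assignment. By Lemma 3(b), the resulting permutation loses at most $\varepsilon T\cdot2\varepsilon w^2|Z|^2\le4\varepsilon e$ edges.

***Step 3: Unsatisfiable formulas.*** Fix a probe and an original constraint $(x,y)$. Let $I_{x'}$ be the set of $i$ such that $v_{(x,i)}$ is defined and lies over a copy of $x'$. Define $J_{y'}$ from $y$ in the same way. The terms of (3) over $(x,y)$ split into rectangles $I_{x'}\times J_{y'}$, one for each ordered pair of adjacent variables $x',y'$.

Call a rectangle *small* if one of its sides has size at most $\theta w$. The total area of the small rectangles is at most
$$\sum_{x'\sim y'}\theta w\bigl(|I_{x'}|+|J_{y'}|\bigr)\le2\theta Dw^2=2\varepsilon^2w^2 .$$

There are at most $\theta^{-2}$ other rectangles, and their total area is at most $w^2$. The sum over each of them is a pattern. Let $t_{xy}$ be the number of fixed or swapped terms over $(x,y)$. By goodness and compatibility, these rectangles contribute at most
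$$\varepsilon^2w^2+\varepsilon t_{xy}+\theta^{-2}\tau w^2=2\varepsilon^2w^2+\varepsilon t_{xy}.$$

Lemma 3(c) gives $\sum t_{xy}\le\varepsilon w^2T+Nw/2\le2\varepsilon w^2T$. So every probe has score at most $6\varepsilon^2w^2T$. By Lemma 3(d) and (10), every permutation has $\mathrm{ov}(\pi)\le24\varepsilon e$. $\blacksquare$

## VII. Proof of achievability

Following [12], we estimate common-neighbor counts from a sample, solve a linear program, and round its solution. The rounding uses a theorem of Chekuri, Vondrák and Zenklusen.

**Fact 1 ([22]).** *There is an absolute constant $c>0$ such that the following holds for every fixed $\varepsilon\in(0,1/2]$. Given a point $X$ in the matching polytope of a graph, one can sample in polynomial time a matching whose incidence vector $R$ satisfies $\mathsf ER=(1-\varepsilon)X$. Moreover, every linear function $f$ with coefficients in $[0,1]$ satisfies*
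$$\mathsf P\bigl(f(R)\le(1-\varepsilon)\mathsf Ef(R)\bigr)\le\exp\bigl(-c\varepsilon^3\,\mathsf Ef(R)\bigr).$$

**Proof of Theorem 1.** We take $\varepsilon\le1/2$ and obtain error $7\varepsilon e$. Let $A$ and $B$ be the user-user adjacency matrices. Let $d_i$ be the row sums of $A$, so that $\sum_id_i=dn=2e$.

Put $K=C_0\varepsilon^{-4}\ln(2b/\varepsilon)$, where $C_0$ is a large absolute constant. If $d\le K$, exhaustive search examines at most $b^n\le b^{Kn/d}=2^{O(\Lambda)}$ maps. So assume $d>K$.

***Step 1: Guessing seeds.*** Place each user in a set $U$ independently with probability $\rho=K/d$. With probability at least $0.9$ we have $|U|\le10Kn/d$, and otherwise we stop. We run the next two steps for all $b^{|U|}=2^{O(\Lambda)}$ guesses of $\pi^*|_U$ and keep the best output. It suffices to analyze the correct guess.

Let $X^*$ be the permutation matrix of $\pi^*$, and define
$$\hat W_{ij}=\frac1\rho\sum_{u\in U}A_{iu}B_{\pi^*(u)j},\qquad \Delta(X)=\sum_i\max_{j\in C(i)}\bigl|(AXB)_{ij}-\hat W_{ij}\bigr| .$$
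The variable $\rho\hat W_{ij}$ is binomial with $(AX^*B)_{ij}\le d_i$ trials. Bernstein's inequality, a union bound over $C(i)$, and Cauchy–Schwarz give
$$\mathsf E\Delta(X^*)=O\Bigl(\sum_i\sqrt{\frac{d_i\ln2b}{\rho}}+\frac{n\ln2b}{\rho}\Bigr)=O\Bigl(e\sqrt{\frac{\ln2b}{K}}\Bigr).$$
So $\Delta(X^*)\le\varepsilon e$ with probability at least $0.9$.

***Step 2: The linear program.*** Maximize $\langle X,\hat W\rangle-\Delta(X)$ over doubly stochastic matrices $X$ supported on the candidate lists. At every feasible $X$, this objective is at most $\langle X,AXB\rangle$. At $X^*$, it is at least $2\,\mathrm{ov}(\pi^*)-2\Delta(X^*)$. Hence the optimizer $X$ and the matrix $W=AXB$ satisfy
$$\langle X,W\rangle\ge2\,\mathrm{ov}(\pi^*)-2\varepsilon e.\tag{11}$$
Also $W_{ij}\le d_i$, so $\langle X,W\rangle\le2e$.

***Step 3: Rounding.*** Sample $R$ by Fact 1. For every $j\in C(i)$ with $W_{ij}\ge\varepsilon d$, the choice of $K$ gives
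$$\mathsf P\bigl((ARB)_{ij}\le(1-\varepsilon)^2W_{ij}\bigr)\le\varepsilon/b.$$
Summing over these pairs and using (11), we get
$$\mathsf E\langle R,ARB\rangle\ge(1-\varepsilon)^3\bigl(\langle X,W\rangle-\varepsilon dn\bigr)-\varepsilon\sum_id_i\ge2\,\mathrm{ov}(\pi^*)-12\varepsilon e .$$

Extend $R$ arbitrarily to a permutation. Its overlap lies between $\frac12\langle R,ARB\rangle$ and $e$. So it is at least $\mathrm{ov}(\pi^*)-7\varepsilon e$ with probability at least $\varepsilon$. Repeating the rounding $O(1/\varepsilon)$ times raises this probability to $0.9$. The total failure probability is at most $0.3$. $\blacksquare$

## VIII. Conclusion and Future Work

Under the randomized ETH, aligning arbitrary attributed graphs costs essentially as much as guessing enough seeds to identify each user from its neighbors. Attributes lower the exponent only by replacing $(\log n)^2$ with $(\log b)^2$. This can be decisive for dense graphs, but it matters little for sparse ones. Efficient algorithms for broader models than that of [7] must therefore use some property of the base graph beyond the similarity of its two copies.

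Our converses do not apply to Erdős–Rényi base graphs, so they do not settle the computational gap in that model. They also leave the polynomial-time boundary undetermined when $\Lambda=(\log n)^{1+o(1)}$. Finally, our noise level is an arbitrarily small constant. It would be interesting to know how fast the noise must vanish for sparse alignment to become as easy as graph isomorphism.

## Appendix A: Proof of Lemma 1

Hardness of label cover with linear constraints is known; see, for example, [23]. We give a proof because we need nearly linear size together with bounded degree. The Fourier decoding follows Håstad [24].

A *label cover* instance is a bipartite graph on $(U,V)$ with a map $\phi_{uv}:\Sigma\to\Sigma'$ on each edge. A labeling $\sigma$ satisfies the edge $uv$ if $\phi_{uv}(\sigma(u))=\sigma(v)$. We use the theorem of Moshkovitz and Raz [25] in the form stated in [26].

**Fact 2.** *For every fixed $\delta_0>0$, there is a deterministic polynomial-time reduction from 3-CNF formulas with $S$ clauses to label cover instances of size at most $S^{1+o(1)}$. The graph is biregular, and its degrees and alphabet sizes are bounded in terms of $\delta_0$. If the formula is satisfiable, all edges can be satisfied. Otherwise, at most a $\delta_0$ fraction can.*

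Choose $\eta\le\min(\delta,1)/2$ with $1/\eta$ an integer. Choose a prime $q$ and an integer $J$, both at least $8\eta^{-4}$. Apply Fact 2 with $\delta_0=\eta^6/4$. By duplicating labels, we may assume that
$$J^2q^3(1-\eta/2)^{|\Sigma|}\le\eta.\tag{12}$$

***Point variables.*** Fix a coordinate $*\in\Sigma$. For each $u\in U$ and each $y\in\mathbb F_q^\Sigma$ with $y_*=0$, create a variable $X_{u,y}\in\mathbb F_q$. For general $y$, write
$$g_u(y)=X_{u,\,y-y_*\mathbf 1}+y_* .$$
Then $g_u(y+\mathbf 1)=g_u(y)+1$.

***Line variables.*** Choose the following objects, independently except that the neighbors depend on $v$:

- a uniform $v\in V$, and uniform neighbors $u_1,\dots,u_J$ of $v$;
- a uniform $x\in\mathbb F_q^{\Sigma'}$, and uniform $y_1,\dots,y_J\in\mathbb F_q^\Sigma$;
- for $j\in[J]$ and $t\in\mathbb F_q$, a vector $\mu_{jt}\in\mathbb F_q^\Sigma$ whose coordinates are independently $0$ with probability $1-\eta$ and uniform otherwise.

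We realize this experiment on a uniform sample space of size $O(|V|)$. For each outcome, create a variable with label $(\alpha,\beta_1,\dots,\beta_J)\in\mathbb F_q^{J+1}$ and the $Jq$ constraints
$$g_{u_j}(y_{jt})=\beta_j+t\alpha,\qquad\text{where}\quad y_{jt}=y_j+t\,(x\circ\phi_{u_jv})+\mu_{jt}.\tag{13}$$
Pad the labels of the point variables to dimension $r=J+1$. Each constraint sets a nonzero linear form equal to a constant, and all degrees are bounded.

***Satisfiable formulas.*** Given a perfect labeling $\sigma$, set $g_u(y)=y_{\sigma(u)}$, $\alpha=x_{\sigma(v)}$ and $\beta_j=(y_j)_{\sigma(u_j)}$. Then (13) holds whenever $\mu_{jt}$ vanishes at $\sigma(u_j)$. So the value is at least $1-\eta$.

***Unsatisfiable formulas.*** Suppose that an assignment satisfies at least an $\eta$ fraction of the constraints. Choose a random line variable and distinct indices $j,j'$. For each of these two indices, independently choose distinct $t_1,t_2\in\mathbb F_q$. By two applications of Jensen's inequality, all four resulting constraints hold with probability at least
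$$(\eta^2-1/q)^2-1/J\ge\eta^4-2/q-1/J.\tag{14}$$
On that event, the slope
$$\Theta_j=\frac{g_{u_j}(y_{jt_1})-g_{u_j}(y_{jt_2})}{t_1-t_2}$$
and the corresponding slope $\Theta_{j'}$ both equal $\alpha$.

Let $\chi$ be a nontrivial additive character of $\mathbb F_q$. Given $(v,x)$, the two slopes are independent and identically distributed. Therefore
$$\mathsf P(\Theta_j=\Theta_{j'})=\frac1q+\frac1q\sum_{c\ne0}\mathsf E_{v,x}|\psi_c(v,x)|^2,\qquad \psi_c(v,x)=\mathsf E\bigl[\chi(c\Theta_j)\mid v,x\bigr].\tag{15}$$

For $s\ne0$, expand $\chi(sg_u(y))=\sum_\omega\hat g_{u,s}(\omega)\chi(\omega\cdot y)$. By Parseval's identity, $|\hat g_{u,s}|^2$ is a probability distribution on $\mathbb F_q^\Sigma$. Since $g_u(y+\mathbf 1)=g_u(y)+1$, it is supported on vectors with coordinate sum $s$.

Given $v$, let $u$ be a uniform neighbor, let $s$ be uniform and nonzero, and draw $\omega$ from $|\hat g_{u,s}|^2$. Write $|\omega|$ for the size of the support of $\omega$. Let $\bar\omega\in\mathbb F_q^{\Sigma'}$ be obtained by summing $\omega$ over the preimages of $\phi_{uv}$. Its coordinate sum is $s$, so $\bar\omega\ne0$.

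Substituting $s=c/(t_1-t_2)$ and averaging over $y_j$ and the noise gives
$$\psi_c(v,x)=\mathsf E_{u,s,\omega}\Bigl[(1-\eta)^{2|\omega|}\,\chi\bigl(cs^{-1}\bar\omega\cdot x\bigr)\Bigr].$$
With a second triple $(u',s',\omega')$, independent of the first given $v$, it follows that
$$\mathsf E_{v,x}|\psi_c|^2=\mathsf E\Bigl[(1-\eta)^{2|\omega|+2|\omega'|}\,\mathbb 1\{\bar\omega/s=\bar\omega'/s'\}\Bigr].\tag{16}$$

Now define a random labeling. For each $u$, draw $s$ and $\omega$, and take a uniform element of the support of $\omega$. For each $v$, independently draw $(u',s',\omega')$, and apply $\phi_{u'v}$ to a uniform element of the support of $\omega'$.

On the event in (16), the projections of the two supports intersect. The edge $uv$ is then satisfied with conditional probability at least
$$\frac1{|\omega||\omega'|}\ge\eta^2(1-\eta)^{2|\omega|+2|\omega'|}.$$
So (16) is at most $\delta_0/\eta^2=\eta^4/4$. Combining this with (14) and (15) gives
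$$\eta^4\le3/q+1/J+\eta^4/4\le3\eta^4/4,$$
a contradiction. Hence the value is less than $\eta$.

***Removing parallel edges.*** Two constraints of a line variable use the same point variable only if their vectors $y_{jt}$ differ by a multiple of $\mathbf 1$. A noise vector takes any given value with probability at most $(1-\eta/2)^{|\Sigma|}$. By (12), at most an $\eta$ fraction of the line variables have such a repetition.

Delete these line variables, and then delete isolated variables. The constraint graph is now simple. The value is at least $1-2\eta$ in the satisfiable case and at most $2\eta$ otherwise. $\blacksquare$

## Appendix B: Proof of Corollary 1

Suppose that such an algorithm exists. We remove its questions by trying all of the at most $2^{\Lambda^{1-\gamma}}$ sequences of answers from the candidate lists. Each run is stopped at the time bound, and we keep the output of largest overlap.

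Given a formula with $S$ clauses, where $S$ is large, take the least $n$ with $\Lambda^{1-\gamma/4}\ge S$. Regularity gives $\Lambda^{1-\gamma/4}\le2S$. Apply Theorem 2 with parameters $\varepsilon$ and $\gamma/4$, and run the algorithm on the output. Accept if the overlap found exceeds $(d/n+\varepsilon)e$.

A satisfiable formula is accepted with probability at least $0.6$, and an unsatisfiable one with probability at most $0.1$. Since $\log n\le\Lambda^{1/(1+\gamma)}\le\Lambda^{1-\gamma/2}$, the total time is $2^{O(\Lambda^{1-\gamma/2})}=2^{o(S)}$. This contradicts the randomized ETH. $\blacksquare$

## Appendix C: Proof of Theorem 4

***The base graph.*** Draw $a_1,\dots,a_T\in\mathbb F_2^N$ uniformly, with $T=N^2$. W.h.p., the following hold:

- each $a_i$ has weight at least 2;
- each nonzero $\sigma$ has $a_i\cdot\sigma=1$ for at least $T/4$ indices $i$.

Build each $a_i$ by adding its standard basis vectors one at a time. Every addition gives a *triple* $(f_1,f_2,f_3)$ of distinct nonzero vectors with sum zero. Let $\mathcal F$ be the set of vectors that occur in triples. It contains every $a_i$ and every basis vector.

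There are two kinds of fibers:

- for each $f\in\mathcal F$ and $j\in[N]$, two users $(f,j,z)$ with $z\in\mathbb F_2$;
- for each triple and each $j\in[N]$, four users indexed by $(z_1,z_2,z_3)$ with $z_1+z_2+z_3=0$.

Join each user of the second kind to $(f_h,j',z_h)$, for $h=1,2,3$ and all $j'$. Give every fiber $N$ private attributes, joined to all of its users. Call this graph $G^\circ$. For each $\sigma\in\mathbb F_2^N$, adding $f\cdot\sigma$ to every bit associated with $f$ is an automorphism of $G^\circ$. We call it the *shift* by $\sigma$.

Finally, add one *sample attribute* for each $i\in[T]$. Join it to each of the two users $(a_i,1,z)$ independently with probability $1/2$.

After subsampling, let $P_0$ be the joint law of the four possible edges of one sample attribute, two in each copy. Let $P_1$ be the same law with the two users exchanged in the second copy. These laws are distinct and have full support. Both are invariant under exchanging the two users in both copies at once.

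***Achievability.*** W.h.p., the following hold in each copy:

- every user keeps a private attribute;
- any two users $(f,j,z)$ and $(f,j',z)$ keep a common user neighbor;
- every user of a triple keeps a neighbor over each of its three vectors.

Consider a bijection of users that embeds a copy, without its sample attributes, into $G^\circ$. By the first property, it preserves fibers. By the second, it adds the same bit $c_f$ in all fibers over $f$. By the third, it adds $(c_{f_1},c_{f_2},c_{f_3})$ in each fiber of a triple, so these three bits sum to zero. It is therefore a shift.

An estimator can thus find an embedding of each copy, which determines the alignment up to an unknown shift $\sigma$. The $i$th sample attribute then has law $P_{a_i\cdot\sigma}$, independently over $i$. Maximum likelihood recovers $\sigma$ with error probability at most $2^N\beta^{T/4}=o(1)$, where $\beta<1$ is the Bhattacharyya coefficient of $P_0$ and $P_1$.

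***Hardness.*** Choose $\eta\in(0,1/2)$ so small that
$$Q_y=\frac{(1-\eta)P_y-\eta P_{1-y}}{1-2\eta}$$
is a probability distribution for $y=0,1$. Then $(1-\eta)Q_y+\eta Q_{1-y}=P_y$.

Given LPN samples $(a_i,y_i)$ with secret $\sigma$, build $G^\circ$ and subsample it twice. Draw the edges of the $i$th sample attribute from $Q_{y_i}$. Averaged over the LPN noise, these edges have law $P_{a_i\cdot\sigma}$.

The resulting pair is distributed exactly as two subsampled copies of the base graph, with the second shifted by $\sigma$. Relabel the second copy by a known uniform permutation. Exact alignment now reveals the shift, and its action over the basis vectors reveals $\sigma$. $\blacksquare$
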